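\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\e}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\pt}{\partial}
\newcommand{\n}{\nabla}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}

\title{A direct proof of compactness for ideal coupled vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tian and Yang proved that the moduli space of ideal coupled vortices over
a compact K\"ahler manifold is compact. We give a short proof which uses
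neither dimensional reduction, nor Coulomb gauges, nor the Tao-Tian
removable singularity theorem, nor Tian's analysis of blow-up loci. One
scalar lemma gives all the local estimates, and the bubbling cycle is read
off from Chern numbers on the four-sphere.
\end{abstract}

\section{Introduction}

Along a sequence of Hermitian-Yang-Mills (HYM) connections on a compact
K\"ahler manifold, energy may concentrate on a subvariety of complex
codimension two. On surfaces this picture goes back to Uhlenbeck
\cite{U1,U2}. In higher dimensions it rests on the work of Price \cite{P},
Uhlenbeck, Nakajima \cite{Na} and Tian \cite{T}. Tian and Yang \cite{TY}
extended it to the coupled vortex equations of Garc\'{\i}a-Prada \cite{G}.

Let $(M,\omega)$ be a compact K\"ahler manifold of complex dimension $m$
and real dimension $n=2m$, and let $E_1$, $E_2$ be hermitian bundles on
$M$. A \emph{coupled vortex} consists of integrable unitary connections
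$A_1$, $A_2$ and a section $\phi$ of $\Hom(E_2,E_1)$ with
\begin{equation}\label{eq:vortex}
\bar\pt\phi=0,\qquad
\sqrt{-1}\La F_{A_1}=\tfrac12(\tau-\phi\phi^*),\qquad
\sqrt{-1}\La F_{A_2}=\tfrac12(\tau'+\phi^*\phi).
\end{equation}
Here $\tau$ and $\tau'$ are fixed real numbers. An \emph{ideal} coupled
vortex is a solution outside a closed set of finite $H^{n-4}$ measure,
together with a holomorphic cycle of codimension two that carries the
missing energy. Gauge classes of these form a space $I\cV_\tau$ with a
natural notion of weak convergence (see Section 4). We reprove the main
theorem of \cite{TY}.

\begin{theorem}[Theorem \ref{th:main}]\label{th:intro}
The space $I\cV_\tau$ is compact: every sequence in it has a weakly
convergent subsequence.
\end{theorem}

The compactifications of the moduli spaces of vortices and coupled
vortices in \cite{TY} are obtained from this by taking closures.

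The proof in \cite{TY} passes to invariant HYM connections on
$M\times\mathbb{CP}^1$. It removes singularities of small energy by the
theorems of Bando and Siu \cite{BS} and of Tao and Tian \cite{TT}, and it
obtains convergence in Coulomb gauges. It then quotes the main theorem of
\cite{T}, whose proof requires the rectifiability of the blow-up locus and
the construction of bubbles. Since then, Smith and Uhlenbeck \cite{SU}
have simplified \cite{TT}, and Angulo \cite{An} has treated vortices on
surfaces without dimensional reduction. Greb, Sibley, Toma and Wentworth
\cite{GSTW} proved compactness for ideal HYM connections on projective
manifolds, using boundedness theorems for sheaves to control the singular
sets. Chen and Wentworth \cite{CW} treated limits of smooth HYM
connections on more general manifolds. Both papers rely on the blow-up
analysis of \cite{T}.

We work on $M$ and keep from \cite{TY} the use of the Bando-Siu theorem,
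which shrinks the singular set of each solution to complex codimension
three. The rest of the argument consists of three observations.

\begin{enumerate}
\item Almost every $5$-plane misses such a set, so $\tr(F\wedge F)$ is a
closed current. The monotonicity formula for singular solutions is then
Stokes' theorem.
\item In this codimension, a short Moser iteration bounds any function
with $\Delta u\ge -bu^2$ and small Morrey norm. Used repeatedly, it bounds
all covariant derivatives of the curvature. A radial gauge then removes
the singularity and gives uniform estimates at the same time.
\item The defect of $\tr(F\wedge F)/8\pi^2$ along a sequence is a closed
current whose four-dimensional slices are Chern numbers of bundles on
$S^4$. It is therefore integer rectifiable, and King's theorem applies.
\end{enumerate}

Several ideas are borrowed. Bounding the curvature by a scalar inequality
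before choosing a gauge is the strategy of \cite{SU}, where it is credited
to Otway; there it is carried out with refined Kato inequalities and ends
in a Coulomb gauge. Our iteration is of Brezis-Kato type \cite{BK}, and
our derivation of monotonicity is Lelong's argument for closed currents.
Applying King's theorem to the defect is due to Tian \cite{T}.
Multiplicities are computed on transverse slices in \cite{SW,CS}, once the
blow-up locus is known to be analytic. Here the slices prove the
analyticity, in the way Jerrard and Soner \cite{JS} use slices to study
Ginzburg-Landau Jacobians.

Section 2 contains the identities we need. Section 3 states the four
theorems we quote beyond standard material; none of them concerns a
sequence of connections or gives a uniform estimate for one. Section 4
proves Theorem \ref{th:intro}, assuming a removable singularity theorem
which is proved in Section 5.

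\section{Coupled vortices and their energy density}

We assume $m\ge2$; curves are treated at the end of Section 4. Write
$A=A_1\oplus A_2$ and $F=F_A$, let $\n$ be the covariant derivative, and put
\[
\Delta=-d^*d,\qquad \Omega=\frac{\omega^{m-2}}{(m-2)!},\qquad
T=T(A)=\tr(F\wedge F).
\]
Frames and bundle maps are always taken to respect the splitting into two
summands. Unless stated otherwise, constants $c$ depend only on
$(M,\omega)$, $\tau$, $\tau'$ and the ranks. All radii are at most a small
constant $r_0$ with the same dependence.

For a solution of \eqref{eq:vortex}, the Yang-Mills-Higgs density of
\cite{TY} is
\begin{align*}
e&=|F|^2+|\n\phi|^2+\tfrac14|\phi\phi^*-\tau|^2+\tfrac14|\phi^*\phi+\tau'|^2\\
&=|F|^2+|\n\phi|^2+|\La F|^2 .
\end{align*}
Since $F$ has type $(1,1)$ and $\phi$ is holomorphic, we have the standard
identities
\begin{gather}
T\wedge\Omega=(|F|^2-|\La F|^2)\,dv,\label{eq:cw}\\
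\n^*\n\phi=\sqrt{-1}\La(F_{A_1}\phi-\phi F_{A_2})=\lambda\phi-\phi\phi^*\phi,
\qquad\lambda=\tfrac12(\tau-\tau').\label{eq:phi}
\end{gather}
By \eqref{eq:phi},
$\frac12\Delta|\phi|^2=|\n\phi|^2+|\phi\phi^*|^2-\lambda|\phi|^2$. By
\eqref{eq:vortex}, $2|\La F|^2=|\phi\phi^*|^2-2\lambda|\phi|^2+\gamma$,
where $\gamma=\frac12(\tau^2\rk E_1+\tau'^2\rk E_2)$. Hence
\begin{equation}\label{eq:energy}
e\,dv=T\wedge\Omega+\bigl(\tfrac12\Delta|\phi|^2-\lambda|\phi|^2+\gamma\bigr)dv .
\end{equation}

\begin{definition}
An \emph{admissible vortex} is a smooth solution $(A,\phi)$ of
\eqref{eq:vortex} with $\int e\,dv<\infty$ on hermitian bundles
$V_1$, $V_2$ over $M\setminus S$, where $S$ is closed and
$H^{n-4}(S)<\infty$. The bundles have the ranks of $E_1$, $E_2$, but need
not extend to $M$.
\end{definition}

We shall use the usual cutoff functions. Let $Y$ be compact with
$H^{n-k}(Y)<\infty$, and let $U$ be a neighborhood of $Y$. Cover $Y$ by
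finitely many arbitrarily small balls $B_{s_a}(x_a)$ whose doubles lie in
$U$. Taking the minimum of the obvious radial cutoffs gives a Lipschitz
function $\chi:M\to[0,1]$ which vanishes near $Y$, equals $1$ outside $U$,
and satisfies
\begin{equation}\label{eq:cutoff}
|\n\chi|^2\le\sum_a s_a^{-2}\,\mathbf 1_{B_{2s_a}(x_a)},\qquad
\sum_a s_a^{n-k}\le c(Y).
\end{equation}
If $k\ge4$, we can thus let $\chi\to1$ off $Y$ with $\|\n\chi\|_{L^2}\to0$.

\begin{lemma}\label{lem:phi}
Let $(A,\phi)$ be an admissible vortex.
\begin{enumerate}
\item[(1)] $|\phi|+|\La F|\le c$.
\item[(2)] The identity \eqref{eq:energy} holds on $M$ in the sense of
distributions.
\item[(3)] If $\sigma$ is a smooth bundle-valued tensor on
$B_{2s}(x)\setminus S$ with $|\sigma|+|\n^*\n\sigma|\le b$, then
$\int_{B_s(x)}|\n\sigma|^2\le c\,b^2s^{n-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take cutoffs $\chi$ for $Y=S$. Where $\phi\ne0$, Kato's inequality and
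\eqref{eq:phi} give $\Delta|\phi|\ge|\phi|^3/\rk E_1-\lambda|\phi|$. So
$\Delta|\phi|\ge1$ where $|\phi|\ge c$, for a suitable $c>0$. With
$\eta=\min\{(|\phi|-c)_+,1\}$ we get
\[
\int\chi\eta\le\int\chi\eta\,\Delta|\phi|
\le-\int\eta\,\langle\n\chi,\n|\phi|\rangle
\le\|\n\chi\|_{L^2}\|\n\phi\|_{L^2}\to0 .
\]
Thus $\eta=0$, and (1) follows from \eqref{eq:vortex}. Now $|\phi|^2$ is
bounded, with gradient in $L^2$ and pointwise Laplacian in $L^1$.
Integrating by parts against $\chi$ times a test function gives (2).

For (3), pair $\n^*\n\sigma$ with $\zeta^2\sigma$ to obtain
$\int\zeta^2|\n\sigma|^2\le4b^2\int(\zeta^2+|\n\zeta|^2)$. Take
$\zeta=\psi\chi$, with $\psi$ a standard cutoff for $B_s\subset B_{2s}$,
and let $\chi\to1$.
\end{proof}

Put $\Psi=(F,\n\phi)$ and $u_k=(1+|\n^k\Psi|^2)^{1/2}$.

\begin{lemma}\label{lem:bochner}
Let $k\ge0$. On an open set where $\phi,\Psi,\dots,\n^{k-1}\Psi$ are
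bounded (only $\phi$, if $k=0$), we have
\[
|\n^*\n\,\n^k\Psi|\le c_ku_k^2,\qquad \Delta u_k\ge-c_ku_k^2,
\]
where $c_k$ depends also on $k$ and on these bounds.
\end{lemma}

\begin{proof}
Let $*$ denote universal multilinear expressions, in which adjoints may
occur, and let $R$ be the curvature of $M$. The K\"ahler identities give
$d_A^*F=\pm\sqrt{-1}(\pt_A-\bar\pt_A)\La F$. By \eqref{eq:vortex}, and
since $\bar\pt_A\pt_A\phi=F*\phi$, it follows that
\[
d_A^*F=\phi*\n\phi,\qquad d_Ad_A^*F=\n\phi*\n\phi+F*\phi*\phi .
\]
Insert these and \eqref{eq:phi} into the Weitzenb\"ock formulas
\begin{align*}
\n^*\n F&=d_Ad_A^*F+(F+R)*F,\\
\n^*\n\,\n\phi&=\n\,\n^*\n\phi+(F+R)*\n\phi+d_A^*F*\phi .
\end{align*}
This gives $\n^*\n\Psi=\Psi*\Psi+(\lambda+R+\phi*\phi)*\Psi$.
Differentiate $k$ times, using
$[\n^*\n,\n^k]\Psi=\sum_{j=0}^k\n^j(F+R)*\n^{k-j}\Psi$, to get the first
inequality. The second follows from Kato's inequality
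$\Delta u_k\ge-|\n^*\n\,\n^k\Psi|$.
\end{proof}

\section{Reflexive sheaves and rectifiable currents}

We begin with the only result on singular bundles that we quote.

\begin{theorem}[Bando-Siu {\cite[Theorem 2]{BS}}]\label{th:bs}
Let $S\subset M$ be closed with $H^{n-4}(S)<\infty$, and let $(V,h)$ be a
hermitian holomorphic bundle on $M\setminus S$ with square integrable
curvature. Then $V$ extends uniquely to a reflexive sheaf on $M$. If
$\La F_h$ is bounded, then $h$ extends over the locally free part of this
sheaf as a metric of class $W^{2,p}_{\mathrm{loc}}$, for all $p<\infty$.
\end{theorem}

\begin{proposition}\label{prop:Z}
An admissible vortex extends smoothly, together with its hermitian
bundles, to $M\setminus Z$, where $Z\subset S$ is an analytic set of
complex codimension at least $3$. It extends smoothly across no point of
$Z$. The integrable form $T$ is closed as a current on $M$.
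\end{proposition}

\begin{proof}
By Lemma \ref{lem:phi}(1), Theorem \ref{th:bs} applies to $V_1$ and $V_2$.
Let $Z$ be the set where one of the two reflexive sheaves is not locally
free. It is analytic of codimension at least $3$ \cite[Chapter V]{Ko}. The
bounded holomorphic section $\phi$ extends across $S\setminus Z$. In
holomorphic frames, \eqref{eq:vortex} is a semilinear elliptic system for
the two metrics. These are of class $W^{2,p}$, so they are smooth by
Schauder theory. A smooth extension across a point of $Z$ would make both
sheaves locally free there, by the uniqueness of reflexive extensions.

For $n=4$ the last assertion is trivial. Otherwise it suffices to show that
$\int T\wedge df\wedge dy^1\wedge\dots\wedge dy^{n-5}=0$, where $f$ has
compact support in a chart and $y^1,\dots,y^{n-5}$ are some of the
coordinates. Since $H^{n-5}(Z)=0$, almost every $5$-plane
$\{y=\mathrm{const}\}$ misses $Z$. On such a plane $T$ is smooth and
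closed, so the theorems of Stokes and Fubini give the claim.
\end{proof}

We call $Z$ the \emph{essential singular set}. It satisfies
$H^{n-6}(Z)<\infty$, and it is empty if $n=4$. We have no uniform bound
for its measure, and we shall not need one.

The other three theorems do not involve gauge theory.

\begin{theorem}[Fefferman-Phong \cite{Fe}; short proof in \cite{CF}]\label{th:fp}
Let $n\ge4$, and let $u\ge0$ satisfy $\int_{B_s(y)}u^2\le\e^2s^{n-4}$ for
all balls in $\RR^n$. Then $\int u\,\zeta^2\le c(n)\,\e\int|\n\zeta|^2$
for all Lipschitz functions $\zeta$ with compact support.
\end{theorem}

\begin{theorem}[White \cite{W}; see also \cite{J}]\label{th:slices}
A normal $k$-current in $\RR^n$ is integer rectifiable if, for every
orthogonal projection onto a $k$-plane, almost every slice is a finite sum
of point masses with integer weights.
\end{theorem}

\begin{theorem}[King \cite{K}]\label{th:king}
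A closed, positive, integer rectifiable current of bidimension $(p,p)$ on
$M$ is an effective holomorphic cycle, that is, a finite sum of
$p$-dimensional subvarieties with positive integer multiplicities.
\end{theorem}

\section{Compactness of the moduli space of ideal coupled vortices}

We recall the definitions of \cite[\S4]{TY}. Put $E=E_1\oplus E_2$, and
let $E(\tau)$ be the topological constant which is the energy of a smooth
coupled vortex on $(E_1,E_2)$.

\begin{definition}
An \emph{ideal coupled vortex} $(A,\phi,S,C)$ consists of an admissible
vortex on $E|_{M\setminus S}$ and a current $C$, such that $C/8\pi^2$ is
an effective holomorphic cycle of codimension $2$ and
\begin{equation}\label{eq:total}
\int_Me\,dv+\|C\|(M)=E(\tau).
\end{equation}
Here $\|C\|=C\wedge\Omega$ is the mass measure. Two ideal coupled vortices
are \emph{equivalent} if their currents agree and they are gauge
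equivalent outside a closed set of finite $H^{n-4}$ measure. The set of
equivalence classes is $I\cV_\tau$.
\end{definition}

A sequence of classes \emph{converges weakly} to the class of
$(A,\phi,S,C)$ if there are representatives $(A_i,\phi_i,S_i,C_i)$ and
smooth unitary gauge transformations $g_i$ over $M\setminus(S_i\cup S)$
with two properties. First, near each compact subset of $M\setminus S$,
the pairs $g_i(A_i,\phi_i)$ extend smoothly across $S_i$ for large $i$ and
converge to $(A,\phi)$ in $C^\infty$. Second,
\begin{equation}\label{eq:measures}
e_i\,dv+\|C_i\|\longrightarrow e\,dv+\|C\|\quad\text{as measures on }M .
\end{equation}
(In \cite{TY} the last formula is printed with a further factor $8\pi^2$
before the currents. We use the normalization that agrees with
\eqref{eq:total}.) As in \cite{TY}, compactness is meant sequentially.

\begin{theorem}\label{th:main}
Every sequence in $I\cV_\tau$ has a weakly convergent subsequence.
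\end{theorem}

The following local result is proved in Section 5.

\begin{theorem}\label{th:eps}
There are $\e_0,r_0>0$, depending only on $(M,\omega)$, $\tau$, $\tau'$
and the ranks, with the following property. Suppose an admissible vortex
satisfies
\[
r^{4-n}\int_{B_r(x)}|F|^2\le\e_0
\]
for some $r\le r_0$. Then $Z\cap B_{r/8}(x)=\emptyset$. Moreover, there is
a unitary frame over $B_{r/8}(x)$ in which, for every $k$, the $C^k$ norms
of $A$ and $\phi$ are at most $c(k,r)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $(A_i,\phi_i,S_i,C_i)$ be ideal coupled vortices; from now on $i$
indexes the sequence. By Proposition \ref{prop:Z}, $(A_i,\phi_i)$ is
smooth on a bundle $\hat E_i$ over $M\setminus Z_i$ which equals $E$ over
$M\setminus S_i$. We pass to subsequences without comment.

\medskip\noindent\emph{Step 1: convergence away from a small set.}
By \eqref{eq:total} we may assume that $e_i\,dv$ converges to a measure
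$\mu$. The set
\[
\Sigma=\{x\in M:\ \mu(\bar B_r(x))\ge\e_0r^{n-4}\ \text{for all }r\le r_0\}
\]
is closed, and $H^{n-4}(\Sigma)<\infty$ by Vitali's covering lemma. Each
point outside $\Sigma$ is the center of a ball to which Theorem
\ref{th:eps} applies for all large $i$. So $M\setminus\Sigma$ is covered
by countably many balls $B_\alpha$, each of which misses $Z_i$ for large
$i$ and carries frames of $\hat E_i$ with uniform estimates.

We patch as in \cite[\S4.4]{DK}. The transition functions satisfy
$dg_{\alpha\beta}=g_{\alpha\beta}A_\beta-A_\alpha g_{\alpha\beta}$, so
their derivatives are also uniformly bounded. By the Arzel\`a-Ascoli
theorem, all the local data converge smoothly. The limits define a
hermitian bundle $V=V_1\oplus V_2$ over $M\setminus\Sigma$ and a solution
$(A,\phi)$ on it.

Over $B_\alpha$, map the frame of $\hat E_i$ to the frame of $V$, and
average these maps with a partition of unity. In the given frames the
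average tends smoothly to the identity. Its unitary part is an isomorphism
\[
\theta_i:\hat E_i|_{U_i}\to V|_{U_i}\quad\text{with}\quad
\theta_i(A_i,\phi_i)\to(A,\phi)\ \text{ in }
C^\infty_{\mathrm{loc}}(M\setminus\Sigma).
\]
Here $U_i\subset M\setminus(\Sigma\cup Z_i)$ is open, and every compact
subset of $M\setminus\Sigma$ lies in $U_i$ for large $i$. By Fatou's
lemma, $(A,\phi)$ is admissible. Let $Z\subset\Sigma$ be its essential
singular set.

\medskip\noindent\emph{Step 2: the defect current.}
The forms $T_i=T(A_i)$ are bounded in $L^1$, so we may assume
\[
T_i\to T+\nu,\qquad T=T(A).
\]
The current $\nu$ is real, has type $(2,2)$ and finite mass, and is
supported in $\Sigma$. It is closed by Proposition \ref{prop:Z}. By Lemma
\ref{lem:phi}(1), $|\phi_i|^2\to|\phi|^2$ in $L^1$. We may therefore pass
to the limit in \eqref{eq:energy} as distributions, which gives
\begin{equation}\label{eq:mu}
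\mu=e\,dv+\nu\wedge\Omega .
\end{equation}
By Fatou's lemma, $\nu\wedge\Omega\ge0$.

\medskip\noindent\emph{Step 3: $\nu/8\pi^2$ is integer rectifiable.}
Work in any chart, with coordinates $(w,y)\in\RR^4\times\RR^{n-4}$. For
almost every $y$, the slice $\nu_y$ is a signed measure supported in
$\Sigma\cap(\RR^4\times\{y\})$, and this set is finite
\cite[4.3.2, 2.10.25]{Fed}. (If $n=4$, then $\nu_y=\nu$.)

Let $D\subset\RR^4$ and $W\subset\RR^{n-4}$ be closed balls such that
$D\times W$ lies in the chart and $\pt D\times W$ misses $\Sigma$. We
claim that
\begin{equation}\label{eq:integer}
\nu_y(D)\in8\pi^2\mathbb Z\quad\text{for almost every }y\in W .
\end{equation}
A fixed collar of $\pt D\times W$ in $D\times W$ lies in $U_i$ for large
$i$. On this collar replace $A_i$ by $\beta A_i+(1-\beta)\theta_i^*A$,
where $\beta(w)$ is a fixed cutoff which is $0$ near $\pt D$ and $1$ near
the inner edge of the collar. Call the new connection $A_i'$. By Step 1,
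$T(A_i')-T_i\to0$ uniformly.

Let $P_i\subset W$ be the projection of $(Z_i\cup Z)\cap(D\times W)$. For
$y\notin P_i$, both $A_i'$ and $A$ are smooth over $D\times\{y\}$, and
$\theta_i$ identifies them near the boundary. They glue to a unitary
connection on a bundle over $S^4$. Hence
\[
k_i(y)=\frac1{8\pi^2}\int_{D\times\{y\}}\bigl(T(A_i')-T\bigr)
\]
is a second Chern number, and so an integer. It is continuous on
$W\setminus P_i$. This set is connected, because $P_i$ is compact with
$H^{n-5}(P_i)=0$ (and empty if $n=4$). So $k_i$ is constant. Since $\nu$
vanishes near $\pt D\times W$, for every test function $\psi$ on the
interior of $W$ we have
\[
\int\psi(y)\,\nu_y(D)\,dy
=\lim_{i\to\infty}\int_{D\times W}\bigl(T(A_i')-T\bigr)\wedge\psi\,dy
=\lim_{i\to\infty}8\pi^2k_i\int\psi\,dy .
\]
This proves \eqref{eq:integer}.

Apply \eqref{eq:integer} to all $D$ and $W$ with rational centers and
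radii. It follows that, for almost every $y$, each atom of $\nu_y$ has
weight in $8\pi^2\mathbb Z$. The restriction of $\nu$ to almost every ball
is a normal current, so Theorem \ref{th:slices} completes this step.

\medskip\noindent\emph{Step 4: the cycle.}
At almost every point, the orienting vector of $\nu$ is simple and has
type $(m-2,m-2)$. It is thus invariant under multiplication by unit
complex numbers, so it spans a complex plane. Since $\nu\wedge\Omega\ge0$,
it gives that plane the complex orientation. So $\nu$ is a positive
current.

The cycles $C_i/8\pi^2$ have bounded mass. By the Federer-Fleming
compactness theorem \cite[4.2.17]{Fed} we may assume $C_i\to C'$, where
$C'/8\pi^2$ is closed, positive and integer rectifiable. Put $C=\nu+C'$.
By Theorem \ref{th:king}, $C/8\pi^2$ is an effective holomorphic cycle.
Now \eqref{eq:mu} gives \eqref{eq:measures}, and taking total masses gives
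\eqref{eq:total}.

Outside $\supp C\cup Z$, the measure $\mu=e\,dv$ has locally bounded
density. Hence $\Sigma$ is contained in the analytic set $\supp C\cup Z$.

\medskip\noindent\emph{Step 5: returning to the bundle $E$.}
It remains to identify $V$ with $E$ and to make the $\theta_i$ global.
This is a matter of topology. Choose a subanalytic triangulation of $M$ in
which $\supp C\cup Z$ is a subcomplex \cite{L,H}. Let $S$ be its
$(n-4)$-skeleton and $L$ the dual $3$-skeleton. Then $\Sigma\subset S$ and
$H^{n-4}(S)<\infty$. In the barycentric subdivision, each point outside
$L\cup S$ lies on a unique segment from $L$ to $S$. Let $t:M\to[0,1]$ be
the affine parameter along these segments, with $t=0$ on $L$ and $t=1$ on
$S$. Then $M\setminus S$ deformation retracts onto $L$, and it is
exhausted by the compact sets $\{t\le a\}$, $a<1$.

Fix a large $i$, so that $V|_L\cong\hat E_i|_L$. Since $H^{n-3}(S_i)=0$, a
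generic piecewise smooth approximation of the inclusion
$L\to M\setminus Z_i$ misses $S_i$. So $\hat E_i|_L\cong E|_L$. Therefore
$V\cong E$ over $M\setminus S$, summand by summand. Fix a smooth unitary
identification. Then $(A,\phi,S,C)$ is an ideal coupled vortex on
$(E_1,E_2)$.

Choose $a_i\to1$ with $\{t\le a_i\}\subset U_i$. Let $Z_i^+$ be the union
of the parts of the segments which run from a point of $Z_i\setminus S$ to
$S$. It is subanalytic of dimension at most $n-5$, and $S\cup Z_i^+$ is
closed. The complement of $S\cup Z_i^+$ deformation retracts along the
segments onto $\{t\le a_i\}$. So $\theta_i$ extends from $\{t\le a_i\}$ to
a continuous isomorphism $\hat E_i\to E$ over this complement. Smooth it
and take its unitary part, without changing it on $\{t\le2a_i-1\}$. Call
the result $g_i$.

Finally replace $S_i$ by $S_i\cup S\cup Z_i^+$, which does not change the
class in $I\cV_\tau$. Then $g_i$ is a gauge transformation of $E$ over
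$M\setminus S_i$. It agrees with $\theta_i$ near any given compact subset
of $M\setminus S$ once $i$ is large. By Steps 1 and 4, the sequence
converges weakly to $(A,\phi,S,C)$.

\medskip\noindent\emph{The case $m=1$.}
Here $S_i=\emptyset$ and $C_i=0$. Pull the vortices back to the product of
$M$ with a flat elliptic curve. There $|F|=|\La F|\le c$ by Lemma
\ref{lem:phi}(1), so Theorem \ref{th:eps} applies at every point with a
fixed radius. Restrict the frames to $M$ and patch as in Step 1, with
$\Sigma=\emptyset$. This gives smooth convergence on $M$.
\end{proof}

\begin{remarks}
1) The case $E_2=0$ is allowed. It gives compactness for ideal HYM
connections on any compact K\"ahler manifold. Since $T_i+C_i\to T+C$, the
cohomology class of $T+C$ is preserved in the limit.

2) The sets $Z_i$ accumulate only on $\supp C\cup Z$. This is the only
control on them that the proof uses.
\end{remarks}

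\section{Removable singularities and uniform estimates}

We prove Theorem \ref{th:eps}. The first lemma is Price's monotonicity
formula, for singular solutions.

\begin{lemma}\label{lem:mono}
For an admissible vortex and $s\le r\le r_0$,
\[
s^{4-n}\int_{B_s(x)}|F|^2\le c\Bigl(r^{4-n}\int_{B_r(x)}|F|^2+r^4\Bigr).
\]
\end{lemma}

\begin{proof}
This is trivial for $n=4$, so let $m\ge3$. Put $I(r)=\int_{B_r(x)}|F|^2$,
an absolutely continuous function of $r$. Let $\rho$ be the distance from
$x$, let $d^c\rho=-d\rho\circ J$, and put $\alpha=\frac12\rho\,d^c\rho$.
Since $J$ is parallel and the Hessian of $\rho^2/2$ is the metric up to
$O(\rho^2)$, we have $d\alpha=\omega+O(\rho^2)$. The current $T$ is
closed. Testing it against $\alpha\wedge\omega^{m-3}$ times radial cutoffs
gives, for almost every $r$,
\[
\int_{B_r}T\wedge d\alpha\wedge\frac{\omega^{m-3}}{(m-3)!}
=\frac r2\,\frac d{dr}\int_{B_r}T\wedge d\rho\wedge d^c\rho\wedge
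\frac{\omega^{m-3}}{(m-3)!}.
\]
By \eqref{eq:cw} and Lemma \ref{lem:phi}(1), the left side is at least
$(m-2-cr^2)I-cr^n$. Now apply \eqref{eq:cw} on the complex hyperplane
orthogonal to $\n\rho$. It shows that the integrand on the right is at
most $|F|^2dv$. Hence $(n-4-cr^2)I\le rI'+cr^n$. This gives
$(\exp(cr^2)\,r^{4-n}I)'\ge-cr^3$, which we integrate from $s$ to $r$.
\end{proof}

The second lemma is where codimension three is used in the estimates.

\begin{lemma}\label{lem:scalar}
For each $b>0$ there are $\e,c>0$, depending only on $b$ and
$(M,\omega)$, with the following property. Let $Z\subset M$ be compact
with $H^{n-6}(Z)<\infty$ (empty if $n=4$), and let $B=B_r(x)$ with
$r\le r_0$. Let $u>0$ be smooth on $B\setminus Z$, with
\[
\Delta u\ge-bu^2,\qquad
\int_{B\cap B_s(y)}u^2\le\e^2s^{n-4}\quad(y\in B,\ s\le r).
\]
Then $u\le c\,r^{-2}$ on $B_{r/2}(x)\setminus Z$.
\end{lemma}

\begin{proof}
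Rescale the metric so that $r=1$, and replace $u$ by $r^2u$. In normal
coordinates the metric is uniformly comparable to the Euclidean one. The
function $u\mathbf 1_B$ satisfies the integral bound on all balls, up to a
fixed factor. So Theorem \ref{th:fp} gives
$\int u\zeta^2\le c'\e\int|\n\zeta|^2$ for $\zeta$ compactly supported in
$B$. Choose $\e$ with $nbc'\e\le1$.

Let $1\le p\le n/2$ and $N>0$. Let $\Phi$ be the $C^1$ function which
equals $t^p$ for $t\le N$ and is affine for $t\ge N$. It is convex and
increasing, and $t\Phi'\le p\Phi$. So $v=\Phi(u)$ satisfies
$\Delta v\ge-bp\,uv$ on $B\setminus Z$. For Lipschitz $\zeta$ with compact
support in $B\setminus Z$,
\begin{align*}
\int|\n(\zeta v)|^2
&=\int\langle\n v,\n(\zeta^2v)\rangle+\int v^2|\n\zeta|^2\\
&\le bp\int u\,(\zeta v)^2+\int v^2|\n\zeta|^2 .
\end{align*}
The first term in the last line is at most half of the left side. Hence
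\begin{equation}\label{eq:cacc}
\int|\n(\zeta v)|^2\le2\int v^2|\n\zeta|^2 .
\end{equation}

We now remove the restriction that $\zeta$ vanish near $Z$. The cutoffs
\eqref{eq:cutoff} with $Y=Z$ and $k=6$ satisfy
\[
\int_Bu^2|\n\chi|^2\le c\sum_as_a^{-2}s_a^{n-4}\le c(Z).
\]
Choose $\ell$ of them in succession, each equal to $1$ outside a
neighborhood of $Z$ on which the previous ones vanish. Their gradients are
carried by disjoint sets, so their average $\bar\chi$ satisfies
$\int_Bu^2|\n\bar\chi|^2\le c(Z)/\ell$. We may thus let $\bar\chi\to1$ off
$Z$ with $\int_Bu^2|\n\bar\chi|^2\to0$.

Put $\zeta=\psi\bar\chi$ in \eqref{eq:cacc}, with $\psi\in C_c^\infty(B)$.
Since $v\le pN^{p-1}u$, the terms containing $\n\bar\chi$ disappear in the
limit, and with them all dependence on $Z$. Apply the Sobolev inequality
and Fatou's lemma, and then let $N\to\infty$. We obtain
\[
\|\psi u^p\|_{L^{2\kappa}}\le c\,\|u^p\,\n\psi\|_{L^2},\qquad
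\kappa=\frac n{n-2}.
\]
Using this for $p=1,\kappa,\kappa^2,\dots$, as long as $p\le n/2$, we
bound $u$ in $L^q(B_{3/4})$ for some $q>n$.

The case $p=1$ of \eqref{eq:cacc} also shows that
$u\in W^{1,2}_{\mathrm{loc}}(B)$. Using cutoffs with
$\|\n\chi\|_{L^2}\to0$, we see that $\Delta u\ge-bu^2$ holds weakly on all
of $B$. The right side is bounded in $L^{q/2}(B_{3/4})$, and $q/2>n/2$.
The local maximum principle \cite[Theorem 8.17]{GT} now bounds $u$ on
$B_{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:eps}]
We first bound all covariant derivatives of $\Psi$. By Lemma
\ref{lem:mono}, and by Lemma \ref{lem:phi}(3) with $\sigma=\phi$,
\[
s^{4-n}\int_{B_s(y)}u_0^2\le c(\e_0+r_0^2)\qquad
(y\in B_{r/2}(x),\ s\le r/2).
\]
Also $\Delta u_0\ge-c_0u_0^2$ by Lemmas \ref{lem:phi}(1) and
\ref{lem:bochner}. If $\e_0$ and $r_0$ are small, Lemma \ref{lem:scalar}
gives $|\Psi|\le c\,r^{-2}$ on $B_{r/4}(x)\setminus Z$.

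Suppose that $\Psi,\dots,\n^{k-1}\Psi$ are bounded on some ball, outside
$Z$. By Lemma \ref{lem:bochner}, $\n^*\n\,\n^{k-1}\Psi$ is bounded there
and $\Delta u_k\ge-c_ku_k^2$. By Lemma \ref{lem:phi}(3), with $Z$ in place
of $S$, we have $\int_{B_s(y)}u_k^2\le c_k's^{n-2}$ whenever $B_{2s}(y)$
lies in that ball. So Lemma \ref{lem:scalar} applies to $u_k$ on balls of
a small fixed radius. It bounds $\n^k\Psi$ on any smaller concentric ball.
By induction,
\begin{equation}\label{eq:allbounds}
|\n^k\Psi|\le c(k,r)\quad\text{on }B\setminus Z,\qquad B=B_{r/8}(x).
\end{equation}

Next we choose the frame. In normal coordinates at $x$, the ball $B$ is
convex. Translate the coordinates so that the origin is a point of
$B\setminus Z$, and let $Z^*$ be the set of $y\in B$ for which the segment
$[0,y]$ meets $Z$. This set is closed in $B$. It lies in a Lipschitz image
of the product of $Z$ with an interval, so $H^{n-1}(Z^*)=0$. Parallel
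transport along rays gives a smooth unitary frame over $B\setminus Z^*$,
in which
\[
A_a(y)=\sum_b\int_0^1t\,y^bF_{ba}(ty)\,dt .
\]
So $A$ is bounded. If the derivatives of $A$ of order less than $k$ are
bounded, then \eqref{eq:allbounds} bounds the ordinary derivatives of $F$
and $\phi$ of order up to $k$. The formula then bounds those of $A$ of
order $k$. Hence all derivatives of $A$ and $\phi$ are bounded on
$B\setminus Z^*$, by constants $c(k,r)$.

Almost every line parallel to a coordinate axis misses $Z^*$. So these
pointwise derivatives are also the distributional derivatives on $B$, and
the matrices $A$ and $\phi$ extend smoothly to $B$ with the same bounds.

Near a point of $Z^*\setminus Z$, compare our frame with a smooth unitary
frame, in which the connection matrix is $A'$. The change of frame $g$
satisfies $dg=gA-A'g$ off $Z^*$. So its derivatives are locally bounded,
and it extends smoothly for the same reason. Our frame is therefore smooth
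on $B\setminus Z$, and in it the vortex extends smoothly to $B$. By
Proposition \ref{prop:Z}, $Z\cap B=\emptyset$.
\end{proof}

Theorem \ref{th:eps} also shows that $Z$ is exactly the set of points where
$\liminf_{r\to0}r^{4-n}\int_{B_r(x)}e\,dv\ge\e_0$. This recovers the
description of the non-removable singularities given in \cite{TY}.

\end{document}
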